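\documentclass{article}
\usepackage{mathptmx}
\usepackage[textwidth=12.8cm, textheight=18.5cm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corol}[prop]{Corollary}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Bor}{\mathbf{Bor}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\zero}{\mathbf{0}}

\title{Commutative monads and the uniqueness of probability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
Probabilities are real numbers between 0 and 1, and they are countably
additive. In measure theory, this is where one starts. Kock \cite{Kock}
starts instead from a commutative monad $T$: distributions can be pushed
forward, a distribution of distributions can be averaged, and Fubini's
Theorem holds. The scalars then depend on the monad. He finds it
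remarkable that they so often turn out to be the real numbers
(loc.cit., Section 13), and he points out that his ``probability
distributions'' come with no order relation and no unit interval
(Section 16).

Probability theory has since been developed extensively in this spirit,
in the language of Markov categories \cite{Fritz}, and one wants to know
how many theories the axioms describe. Fritz, Gonda and Perrone
\cite{FGP} proved de Finetti's Theorem from three axioms: there are
spaces of distributions, there are conditional distributions, and there
are infinite sequences of trials. They thought it likely that these
axioms have other models than the classical one, knew of none, and left
the problem open.

We shall show that the axiom on infinite sequences is very restrictive.
We need it only in the form
$$T(2^{\N})=\varprojlim T(2^{n}),$$
which we call {\em Kolmogorov extension}. Let $G$ be the Giry monad of
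probability measures \cite{Giry}. Our first main result (Theorem
\ref{classification}) is a complete list:

\medskip
{\em The commutative monads on non-empty standard Borel spaces which have
$T(1)=1$ and Kolmogorov extension are, up to isomorphism, exactly the
monads
$$X\mapsto X^{I_{0}}\times G(X)^{I_{1}},\qquad I_{0},I_{1}\mbox{ countable.}$$
So the only directly indecomposable ones are the identity and the Giry
monad.}

\medskip
The phenomenon does not depend on the category in which one works. In any
category where Borel maps can be interpreted, such a monad agrees with
$G$ on the Borel spaces, provided that its deterministic coins are truth
values, and that it has one coin for which both outcomes are possible
(Theorem \ref{rigidity}). If there are conditional distributions, then
even the Borel maps need not be given, since they can be constructed
(Theorem \ref{axioms}). Thus {\em every model of the axioms of
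\cite{FGP} which has an object $1+1$, distributing over products, and
such a coin, is ordinary measure theoretic probability on the objects
$2^{n}$ and $2^{\N}$}, taken over a Boolean $\sigma$-algebra of truth
values. These hypotheses mention no addition, order, topology or
$\sigma$-algebra. Finally, for Kock's additive monads, Kolmogorov
extension on Borel spaces and division of scalars force the scalars to be
the non-negative reals (Theorem \ref{additive}).

Two earlier results are close to ours. Rischel \cite{Rischel}, building
on Chen \cite{Chen} and on Escard\'{o} and Simpson \cite{ES}, proved that
the category of Borel Markov kernels is {\em initial} among countably
extensive Boolean Markov categories with countable Kolmogorov products
and a fair coin. This maps the classical distributions into every such
model. We prove that there are no further ones, and we derive the fair
coin. Westerbaan, Westerbaan and van de Wetering \cite{WWW} obtained the
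real unit interval from the axioms of an $\omega$-complete effect monoid,
and a dichotomy between deterministic and probabilistic models was
deduced from this in \cite{CWW}. There, an addition of probabilities, its
cancellation law, positivity, and countable suprema are assumed. Our work
in Sections \ref{trials}--\ref{scalars} consists in proving all of these.
The passage from there to the real numbers, in Section \ref{reals},
follows \cite{WWW}.

What drives the proofs is that a distribution on $2^{\N}$ is determined
by finitely many trials at a time, and can nevertheless be pushed forward
along maps, like ``wait for the first success'', which look at all the
trials. This is also the source of the zero--one laws of Fritz and
Rischel \cite{FR}, who introduced Kolmogorov extension as a categorical
axiom.

\medskip
\noindent{\bf Generalities:} A {\em Borel space} is a non-empty standard
Borel space, and $\Bor$ is the category of these, with Borel maps.
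``Countable'' includes finite. We put $2=\{0,1\}$ and
$\Nb=\N\cup\{\infty\}$, and we write $\zero$ for a sequence of zeros. An
injective map in $\Bor$ has a retraction, cf.\ \cite{Kechris} 15.2. So
bijective maps are invertible, and every Borel space is a retract of
$2^{\N}$. Let $\lambda$ be the fair coin tossing measure on $2^{\N}$. For
every Borel space $X$ there is a Borel map
\begin{equation}\label{random}
s:G(X)\times 2^{\N}\to X\quad\mbox{with}\quad s(m,-)_{*}\lambda=m
\mbox{ for all }m,
\end{equation}
cf.\ \cite{Kallenberg} Lemma 3.22.

\section{Theories of distributions}\label{theories}
Let $\E$ be a category with finite products, and let $T=(T,\eta,\mu)$ be
a commutative monad on it, cf.\ \cite{MSMCC}, \cite{Kock}. We write
$f_{*}$ for $T(f)$ and $\delta_{x}$ for $\eta(x)$, and we call morphisms
of $T$-algebras {\em linear}. Recall that a map $X\to TY$ has a unique
linear extension $TX\to TY$, and that the map
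$\otimes:TX\times TY\to T(X\times Y)$ is bilinear and makes $T$ a
symmetric monoidal functor. The monad is {\em affine} if $T1=1$.

A {\em Borel structure} on $\E$ is a functor $J:\Bor\to\E$ which
preserves countable products, and for which the two maps
$A\to A\times J2$ given by $0$ and $1$ are jointly epic, for every $A$.
Examples are the identity functor of $\Bor$, and the inclusions into
measurable spaces and into the cartesian closed category of quasi-Borel
spaces \cite{HKSY}. We say that $T$ has {\em Kolmogorov extension} if the
projections make $TJ(2^{\N})$ the limit of the objects $TJ(2^{n})$.

Most of our arguments use only the following part of this structure. A
{\em theory} is a functor $F:\Bor\to\mathbf{Set}$ with $F(1)=1$, together
with a symmetric (lax) monoidal structure
$\otimes:F(X)\times F(Y)\to F(X\times Y)$, satisfying two conditions:
\begin{itemize}
\item[(C)] Let $X$ be finite, $p\in F(X)$, $q\in F(Y)$ and
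$f,g:X\times Y\to Z$. If $f(x,-)_{*}q=g(x,-)_{*}q$ for every $x\in X$,
then $f_{*}(p\otimes q)=g_{*}(p\otimes q)$.
\item[(K)] The map $F(2^{\N})\to\varprojlim F(2^{n})$ is bijective.
\end{itemize}
The elements of $F(X)$ are called distributions on $X$. Since $F(1)=1$, a
point $x\in X$ gives a Dirac distribution $\delta_{x}$, and the marginals
of $p\otimes q$ are $p$ and $q$.

\begin{prop}\label{stage}
Let $T$ be commutative and affine, with Kolmogorov extension. Then
$F_{A}(X):=\E(A,TJX)$ is a theory, for every object $A$ of $\E$.
\end{prop}
{\bf Proof.} Only (C) needs an argument. The map $f_{*}(p\otimes q)$ is
the composite of the map $A\to T(A\times JX)$,
$a\mapsto\delta_{a}\otimes p(a)$, with the linear extension of
$$A\times JX\to TJZ,\qquad (a,x)\mapsto f_{*}(\delta_{x}\otimes q(a)).$$
The restrictions of the latter along the maps $A\to A\times JX$ given by
the points of $X$ are the $f(x,-)_{*}q$. These maps are jointly epic: for
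$X=2^{k}$ by induction, and for any finite $X$ because it is a retract of
some $2^{k}$.

\medskip
From now on, and through Section \ref{reals}, $F$ is an arbitrary theory.

\begin{prop}\label{basic}
1) Let $\pi_{n}:X\to X_{n}$ be jointly injective maps in $\Bor$, each
factoring through the next. Then $p\in F(X)$ is determined by the
$\pi_{n*}p$.

2) For $p_{n}\in F(X_{n})$, there is a unique
$\bigotimes p_{n}\in F(\prod X_{n})$ which has the finite products
$p_{0}\otimes\cdots\otimes p_{n}$ as marginals.

3) Condition (C) holds for countable $X$.
\end{prop}
{\bf Proof.} 1) Embed each $X_{n}$ in $2^{\N}$. This gives an injection
$j:X\to 2^{\N\times\N}$, any finite set of whose coordinates factors
through some $\pi_{n}$. So $j_{*}p$ is determined, by (K), and $j$ has a
retraction.

2) Uniqueness follows from 1). If all $X_{n}$ are $2^{\N}$, the finite
products give compatible distributions on the finite subproducts of
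$2^{\N\times\N}$. Extend them by (K); the extension has the required
marginals, by 1). The general case follows by pushing forward along
retractions.

3) Let $X=\N$. We compare the images of $p\otimes q$ under
$(x,y)\mapsto(x,f(x,y))$ and $(x,y)\mapsto(x,g(x,y))$. Let $\pi_{n}$
collapse all $(x,z)$ with $x\geq n$ to one point. After composing with
$\pi_{n}$, both maps depend on $x$ only through $\min(x,n)$, so (C)
applies. Now use 1).

\medskip
We write $p^{\N}$ for the product of copies of $p$. By 1), infinite
products are compatible with coordinatewise maps, with regrouping, and
with injective reindexing.

It is convenient to speak in terms of variables. If $x$ is declared to
have {\em law} $p$, then the law of an expression $f(x)$ is $f_{*}p$.
Variables are {\em independent} if their joint law is the product of
their laws, and $\sim$ denotes equality of laws. A relation $\sim$ is
preserved by applying a Borel map to both sides, and by adjoining an
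independent variable. This is only notation. In particular, it does not
entitle us to neglect an event whose indicator has law $\delta_{0}$; for
signed measures, that would be wrong.

\section{Mixtures and sharp coins}\label{mixtures}
Let $X$ be countable, $p\in F(X)$, and $q_{x}\in F(Z)$ for $x\in X$.
Choose $q\in F(Y)$ and $f:X\times Y\to Z$ with $f(x,-)_{*}q=q_{x}$; for
instance, take $q=\bigotimes q_{x}$. The {\em mixture}
$$p[q_{x}]_{x}:=f_{*}(p\otimes q)$$
does not depend on the choice, since two choices $q,q'$ may be compared on
$q\otimes q'$ by Proposition \ref{basic}. Naturality, associativity and
symmetry of $\otimes$ give the rules
\begin{gather}
p[q]_{x}=q,\quad p[\delta_{x}]_{x}=p,\quad
\delta_{y}[q_{x}]_{x}=q_{y},\quad
(g_{*}p)[q_{y}]_{y}=p[q_{g(x)}]_{x},\nonumber\\
g_{*}(p[q_{x}]_{x})=p[g_{*}q_{x}]_{x},\qquad
p[q_{x}]_{x}\otimes r=p[q_{x}\otimes r]_{x},\label{linear}\\
p[q[r_{xy}]_{y}]_{x}=(p\otimes q)[r_{xy}]_{x,y}=q[p[r_{xy}]_{x}]_{y}.
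\label{fubini}
\end{gather}

A {\em coin} is an element $c$ of $F(2)$. We write $c[p,q]$ for the
mixture which takes $p$ at the outcome 1, and $q$ at the outcome 0. The
coins $\delta_{0}$ and $\delta_{1}$ are denoted $0$ and $1$, and we put
$$c\wedge d=c[d,0],\qquad c\vee d=c[1,d],\qquad\neg c=c[0,1].$$
These are the laws of the Boolean operations applied to independent
variables. For a Borel set $U\subseteq X$, the {\em mass} $p(U)$ is the
coin $(1_{U})_{*}p$. If $0=1$, then $p=1[p,q]=0[p,q]=q$ for all $p,q$,
and we call the theory {\em trivial}.

A distribution $p$ is {\em sharp} if $p\otimes p=\Delta_{*}p$, where
$\Delta$ is the diagonal (``deterministic'' in \cite{Fritz}). For a coin
$b$, this is equivalent to the identity
\begin{equation}\label{band}
b[b[p,q],b[r,t]]=b[p,t].
\end{equation}
Sharp distributions are stable under direct images and under countable
products, and functions of a variable with sharp law are independent.
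Hence every Borel map $2^{I}\to 2$, with $I$ countable, defines an
operation on the set $B$ of sharp coins, and these operations satisfy all
the identities which they satisfy on $2$. So $B$ is a Boolean
$\sigma$-algebra. (That the countable disjunction is a least upper bound
follows from the identity $b\wedge\bigvee b_{n}=\bigvee(b\wedge b_{n})$.)

\begin{prop}\label{split}
A sharp coin $b$ decomposes $F$ as a product $F_{b}\times F_{\neg b}$ of
theories, in which $b$ becomes the pair $(1,0)$.
\end{prop}
{\bf Proof.} This is the usual decomposition of a rectangular band. Write
$p\equiv_{b}q$ if $b[p,r]=b[q,r]$ for some $r$; by (\ref{band}), it then
holds for all $r$. Let $F_{b}(X)$ be the quotient. The map
$F(X)\to F_{b}(X)\times F_{\neg b}(X)$ has the inverse
$(p,q)\mapsto b[p,q]$. By (\ref{linear}), $\equiv_{b}$ is compatible with
direct images and with $\otimes$. By (\ref{fubini}), it is compatible
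with mixtures, which gives (C) for $F_{b}$. Finally, (K) passes to the
factors, since a product of two maps between non-empty sets is bijective
only if both are.

\medskip
The sharp coins of $F_{b}$ correspond to the elements of $B$ below $b$.
The projection $F\to F_{b}$ preserves mixtures and countable products. So
in proving an equation, we may argue {\em locally}: given finitely many
sharp coins, decompose $F$ into finitely many factors, in each of which
every one of these coins is $0$ or $1$.

\section{Repeated trials}\label{trials}
The first observation is that a second infinite sequence of trials shows
nothing which the first one did not show.

\begin{prop}\label{absorb}
Let $p\in F(X)$ and $f:X\to 2^{k}$. For $x\in X^{\N}$, put
$S(x)=\bigvee_{n}f(x_{n})$. If $x$ and $x'$ are independent with law
$p^{\N}$, then
$$(x,S(x))\sim(x,S(x)\vee S(x')).$$
\end{prop}
{\bf Proof.} By Proposition \ref{basic}, we may replace the first
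component by $x_{<n}=(x_{0},\ldots,x_{n-1})$. Both sides then have the
form $(x_{<n},\bigvee_{i<n}f(x_{i})\vee S(y))$. On the left,
$y=(x_{n},x_{n+1},\ldots)$, and on the right,
$y=(x_{n},x'_{0},x_{n+1},x'_{1},\ldots)$. In both cases, $y$ has law
$p^{\N}$ and is independent of $x_{<n}$.

\medskip
For a coin $c$, let $\lceil c\rceil$ be the law of $\bigvee x_{n}$, where
$x$ has law $c^{\N}$. Splitting off $x_{0}$ gives
$\lceil c\rceil=c\vee\lceil c\rceil$. Hence $\lceil c\rceil=0$ if and
only if $c=0$.

\begin{prop}\label{null}
1) The coin $\lceil c\rceil$ is sharp.

2) If $X$ is finite, $o\in X$ and $p(X\setminus\{o\})=0$, then
$p=\delta_{o}$. For any $X$, a Borel subset of a set of mass $0$ has mass
$0$.

3) Suppose that $\lceil p(U)\rceil=1$. Let $x$ have law $p^{\N}$, and let
$y$ be independent of $x$. If $g(x,y)=g'(x,y)$ whenever some $x_{n}$ is
in $U$, then $g(x,y)\sim g'(x,y)$.
\end{prop}
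{\bf Proof.} We write $S=S(x)$ and $S'=S(x')$. Proposition \ref{absorb}
implies
\begin{equation}\label{SS}(S,S)\sim(S,S\vee S').\end{equation}

1) Take $f$ to be the identity of $2$, and write $pq$ for
$\lceil c\rceil[p,q]$. Mixing $p,q,r$ over the outcomes
$(1,1),(0,1),(0,0)$ in (\ref{SS}) gives $pr=p(qr)$. Therefore $(pq)(rt)$
does not depend on $r$. By (\ref{fubini}) it equals $(pr)(qt)$, so it
does not depend on $q$ either. So it equals $(pp)(tt)=pt$.

2) Take an injection $f:X\to 2^{k}$ with $f(o)=\zero$. The indicator of
$S\neq\zero$ has law $\lceil 0\rceil=0$. Apply to (\ref{SS}) the map
which sends $(u,v)$ to $v$ if $u=\zero$, and to $\zero$ otherwise. On the
left we get the constant $\zero$. On the right we get $S'$, multiplied by
an independent indicator of law $1$. Hence $S'$ has law $\delta_{\zero}$.
Since $S(x)=f(x_{0})\vee S(x_{1},x_{2},\ldots)$, it follows that
$f_{*}p=\delta_{\zero}$, and so $p=\delta_{o}$. For the second assertion,
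with $V\subseteq U$, apply the first one to the law of $(1_{U},1_{V})$.

3) With $f=1_{U}$, Proposition \ref{absorb} gives
$(x,S(x),y)\sim(x,1,y)$. Apply the map which is $g(x,y)$ when the middle
entry is 1, and $g'(x,y)$ when it is 0.

\medskip
A coin $h$ is {\em fair} if $\neg h=h$. For $p\in F(X)$, we consider the
sharp coin
$$e(p):=\lceil(p\otimes p)(\{(u,v)\mid u\neq v\})\rceil,$$
which tests whether two samples from $p$ ever differ.

\begin{prop}\label{dichotomy}
If $e(p)=1$, there is a fair coin. If $e(p)=0$, then $p$ is sharp; and if
moreover $X$ is finite, then $p$ is locally a Dirac distribution.
\end{prop}
{\bf Proof.} Let $e(p)=1$. We use von Neumann's method \cite{vN}. Choose
a Borel linear order on $X$, and let the pairs $(u_{n},v_{n})$ be
independent with law $p\otimes p$. Let $g=1$ if there is an $n$ with
$u_{n}\neq v_{n}$, and $u_{n}<v_{n}$ for the first such $n$; otherwise,
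let $g=0$. Interchanging the members of all pairs preserves the law. It
turns $g$ into a function which agrees with $\neg g$ whenever some
$u_{n}\neq v_{n}$. So $g\sim\neg g$, by Proposition \ref{null}, 3).

Let $e(p)=0$. Then the complement of the diagonal has mass $0$ for
$p\otimes p$. By Proposition \ref{null}, 2), the same holds with $p$
replaced by any direct image of $p$. By Proposition \ref{basic},
sharpness can be tested on the direct images in finite sets. So we may
assume that $X$ is finite.

If $X=2$, write $qr$ for $p[q,r]$. The points $(1,0)$ and $(0,1)$ have
mass $0$, so $(qr)q=q=q(rq)$. Using (\ref{fubini}), we get
$$(qr)t=(qr)((tq)t)=(q(tq))(rt)=q(rt).$$
Thus the operation is associative, and $qrt=qr(tqt)=(qrtq)t=qt$. This
gives (\ref{band}).

For general finite $X$, the coins $p(\{x\})$ are therefore sharp. Arguing
locally, we may assume that each of them is $0$ or $1$. If one of them is
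$1$, then $p$ is Dirac, by Proposition \ref{null}, 2). If all of them are
$0$, then the diagonal has mass $p[p(\{x\})]_{x}=0$ for $p\otimes p$. It
also has mass $1$, so the theory is trivial, and again $p$ is Dirac.

\section{Cancellation}\label{cancellation}
In this Section and the next, we assume that $F$ has a fair coin $h$, and
we write $p\oplus q$ for $h[p,q]$. This operation is idempotent and
commutative, and by (\ref{fubini}), the expression
$(p\oplus q)\oplus(r\oplus t)$ is symmetric in its four arguments. So
each $F(X)$ is a midpoint algebra, as in \cite{ES}, \cite{Rischel}.

We have $\lceil h\rceil=1$. For, in a factor where $\lceil h\rceil=0$, we
have $h=0$ and $1=\neg h=0$, so that the factor is trivial.

Let $X_{*}$ be $X$ with a point $*$ adjoined. The {\em waiting map}
$w:X_{*}^{\N}\to X$ returns the first entry different from $*$, or some
fixed point of $X$ if there is none.

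\begin{prop}\label{cancel}
If $p\oplus r=q\oplus r$ in $F(X)$, then $p=q$.
\end{prop}
{\bf Proof.} First, in any midpoint algebra, the equation
$p\oplus r=q\oplus r$ implies
\begin{equation}\label{dilute}
p\oplus(t\oplus r)=q\oplus(t\oplus r)\quad\mbox{for all }t.
\end{equation}
Indeed, the left side is
$(p\oplus t)\oplus(p\oplus r)=(p\oplus t)\oplus(q\oplus r)$, and the last
expression is symmetric in $p$ and $q$.

Let $c$ have law $h^{\N}$. Let $\tau(c)\in\N$ be the position of the
first 1 in $c$, or 0 if there is none, and let $\gamma\in F(\N)$ be its
law. By Proposition \ref{null}, 3), the law of $\min(\tau,n)$ is
$\delta_{0}\oplus(\delta_{1}\oplus\cdots(\delta_{n-1}\oplus\delta_{n}))$.
Consider the two distributions
$$P=(\delta_{\infty}\otimes p)\oplus(\gamma\otimes r),\qquad
Q=(\delta_{\infty}\otimes q)\oplus(\gamma\otimes r)$$
on $\Nb\times X$. With $r_{i}=\delta_{i}\otimes r$, the image of $P$
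under $\min(-,n)\times X$ is
$$(\delta_{n}\otimes p)\oplus
(r_{0}\oplus(r_{1}\oplus\cdots(r_{n-1}\oplus r_{n}))),$$
and similarly for $Q$. By assumption,
$(\delta_{n}\otimes p)\oplus r_{n}=(\delta_{n}\otimes q)\oplus r_{n}$. So
the two images agree, by $n$ applications of (\ref{dilute}). Proposition
\ref{basic} now gives $P=Q$. Pushing forward along the map which sends
$(\infty,x)$ to $x$, and $\N\times X$ to $*$, we obtain
$$p\oplus\delta_{*}=q\oplus\delta_{*}\quad\mbox{in }F(X_{*}).$$

It remains to recover $p$ from $p\oplus\delta_{*}$. Let $x$ have law
$p^{\N}$ and be independent of $c$. Put $y_{n}=x_{n}$ if $c_{n}=1$, and
$y_{n}=*$ otherwise. Then $y$ has law $(p\oplus\delta_{*})^{\N}$, and
$w(y)=x_{\tau(c)}$ whenever some $c_{n}=1$. By Proposition \ref{null}, 3)
again, $w_{*}((p\oplus\delta_{*})^{\N})=\gamma[p]_{n}=p$. The same holds
for $q$.

\section{The ordered ring of scalars}\label{scalars}
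We recall how a cancellative midpoint algebra $M$, with a chosen element
$o$, embeds in a group. The map $\alpha(p)=p\oplus o$ is an injective
endomorphism. It becomes invertible on the colimit of
$M\to M\to\cdots$, formed with $\alpha$. On this colimit, put
$p+q=\alpha^{-1}(p\oplus q)$. This operation is commutative and
cancellative, with unit $o$. It is associative, since
$\alpha^{2}((p+q)+r)=(p\oplus q)\oplus(r\oplus o)$ is symmetric in
$p,q,r$. Its group of differences is a ${\mathbb Z}[\frac12]$-module
which contains $M$ and is generated by it, and in which
$p\oplus q=\frac12(p+q)$. By construction, a map from $M$ to any
${\mathbb Z}[\frac12]$-module which preserves midpoints and zero extends
uniquely to a homomorphism.

Let $R$ be this group for $M=F(2)$ and $o=0$. The operation $\wedge$
preserves $\oplus$ and $0$ in each variable. So it extends to a
multiplication, which makes $R$ a commutative ring with unit $1$, in
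which $h=\frac12$. The increasing union $R_{+}=\bigcup_{k}2^{k}F(2)$ is
closed under sums and products. We write $a\leq b$ for $b-a\in R_{+}$.

Let $X$ be finite and $p\in F(X)$, and choose any $o\in F(Z)$. The map
$(q_{x})\mapsto p[q_{x}]_{x}$ from $F(Z)^{X}$ to $F(Z)$ preserves
midpoints and the origin. It therefore preserves those sums which exist
in its domain, since $u\oplus v=(u+v)\oplus o$. Write $(q_{x})$ as a sum
of families with at most one entry different from $o$. This gives
\begin{equation}\label{sum}
p[q_{x}]_{x}=\sum_{x}p(\{x\})[q_{x},o].
\end{equation}
In particular, $p[t_{x}]_{x}=\sum_{x}p(\{x\})\,t_{x}$ for coins $t_{x}$.
It follows that for a distribution $p$ on any Borel space, the mass
$p(U)\in R_{+}$ is a finitely additive function of $U$, with total 1.
Also $(p\otimes q)(U\times V)=p(U)q(V)$, by the definition of the
product.

\begin{prop}\label{simplex}
For finite $X$, the map $p\mapsto(p(\{x\}))_{x}$ is a bijection from
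$F(X)$ to the set of families in $R_{+}$ with sum $1$. The relation
$\leq$ is a partial order, and $F(2)$ is the interval from $0$ to $1$ in
$R$.
\end{prop}
{\bf Proof.} Injectivity is (\ref{sum}) with $q_{x}=\delta_{x}$. Let
$(a_{x})$ be a family in $R_{+}$ with sum 1. Choose $k$ so large that the
$t_{x}=2^{-k}a_{x}$ are coins, and that $X$ can be regarded as a subset
of $\{0,1\}^{k}$. Use $k$ independent fair coins to mix the distributions
$t_{x}[\delta_{x},\delta_{*}]$, taking $\delta_{*}$ at the outcomes
outside $X$. The result $q\in F(X_{*})$ has $q(\{x\})=4^{-k}a_{x}$, and
hence $q(\{*\})=1-4^{-k}$. Put $p=w_{*}(q^{\N})$. Now $w(y)$ is $y_{0}$
if $y_{0}\neq *$, and is $w(y_{1},y_{2},\ldots)$ otherwise. Therefore
$$p(\{x\})=4^{-k}a_{x}+(1-4^{-k})\,p(\{x\}),$$
so that $p(\{x\})=a_{x}$. This proves surjectivity, and for $X=2$ it
identifies the coins. Finally, if $v$ and $-v$ are in $R_{+}$, there is a
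distribution with masses $(v,-v,1)$. Its first two points form a set of
mass $0$, so $v=0$ by Proposition \ref{null}, 2).

\begin{prop}\label{sigma}
Every bounded increasing sequence in $R$ has a supremum, and such suprema
are preserved by multiplication by elements of $R_{+}$. For disjoint
Borel sets $U_{n}$, and any distribution $p$,
$$p\Bigl(\bigcup_{n}U_{n}\Bigr)=\sup_{n}\sum_{i<n}p(U_{i}).$$
\end{prop}
{\bf Proof.} We first note that the left side depends only on the
sequence $a$ given by $a_{n}=p(U_{n})$. For, let $\nu:X\to\Nb$ be $n$ on
$U_{n}$, and $\infty$ elsewhere. The law of $\min(\nu,n)$ is determined
by $a$, by Proposition \ref{simplex}. Hence so is the law of $\nu$, by
Proposition \ref{basic}. We may thus denote the left side by $\Sigma a$.

Now let $a$ be any sequence in $R_{+}$ whose partial sums have an upper
bound $c\leq 1$. Let $\epsilon_{i}\in 2^{n}$ have its only 1 at position
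$i$. Define a distribution on $2\times 2^{n}$ by the masses
$$a_{i}\mbox{ at }(1,\epsilon_{i})\quad(i<n),\qquad
c-\sum_{i<n}a_{i}\mbox{ at }(1,\zero),\qquad 1-c\mbox{ at }(0,\zero).$$
These distributions are compatible, so by (K) they come from one on
$2\times 2^{\N}$. Let $U_{n}$ consist of the $(1,z)$ where $z$ has its
first 1 at position $n$. These sets are disjoint, they have masses
$a_{n}$, and they lie in the set $\{1\}\times 2^{\N}$, of mass $c$. So
$\Sigma a$ is defined, it bounds the partial sums, and $\Sigma a\leq c$.

Tensoring with a coin $t$ shows that $\Sigma(ta)=t\,\Sigma a$. If $c'$ is
any upper bound in $R$ of the partial sums, choose $k$ with
$2^{-k}c'\leq 1$. Then $2^{-k}\Sigma a=\Sigma(2^{-k}a)\leq 2^{-k}c'$.
Thus $\Sigma a$ is the supremum in $R$. Any bounded increasing sequence
becomes such a sequence of partial sums after a translation and a
division by a power of 2. All the assertions follow.

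\section{The real numbers}\label{reals}
By the Loomis--Sikorski Theorem, cf.\ \cite{Sikorski} \S 29, the Boolean
$\sigma$-algebra $B$ is the quotient of a $\sigma$-algebra of subsets of
a set $\Omega$ by a $\sigma$-ideal of ``null'' sets. For a Borel space
$Y$, let $L(\Omega,Y)$ be the set of measurable maps $\Omega\to Y$,
modulo equality outside a null set. Let $L^{\infty}(\Omega)$ be the
corresponding ordered ring of bounded real functions.

Propositions \ref{simplex} and \ref{sigma} imply that the coins form an
$\omega$-complete effect monoid. So the following is in substance a case
of the representation theorem of \cite{WWW}. We include a short version
of the argument.

\begin{prop}\label{Linfty}
If $F$ has a fair coin, then $R\cong L^{\infty}(\Omega)$ as ordered
rings.
\end{prop}
{\bf Proof.} The element $i=\inf 2^{-n}$ satisfies $i=i/2$, so it is 0.
Thus an element which is below all $2^{-n}$ is $\leq 0$. Hence
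$$\|v\|=\inf\{d\mid d>0\mbox{ dyadic},\ -d\leq v\leq d\}$$
is a norm, for which $R_{+}$ is closed and the ring operations are
continuous. It is complete. For, if $\|v_{n+1}-v_{n}\|<2^{-n-1}$, then
$v_{n}-2^{-n}$ increases, $v_{n}+2^{-n}$ decreases, and the supremum of
the first sequence is within $2^{-n}$ of $v_{n}$.

By Proposition \ref{simplex}, a coin $e$ is sharp if and only if
$e(1-e)=0$. Call $\sum d_{i}e_{i}$ a {\em step element} if the $d_{i}$
are dyadic rationals and the $e_{i}$ form a finite partition of 1 in $B$.
Multiplying by $e_{i}$, one sees that it is $\geq 0$ if and only if
$d_{i}\geq 0$ whenever $e_{i}\neq 0$. So the step elements form the same
ordered ring in $R$ as in $L^{\infty}(\Omega)$, with the same norm. It
suffices to prove that the positive ones are dense in $R_{+}$.

Given coins $a,b$, put $a_{0}=a$, $b_{0}=b$, and
$$a_{n+1}=a_{n}(1-b_{n}),\qquad b_{n+1}=b_{n}(1-a_{n}).$$
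These sequences of coins decrease to infima $a',b'$ with $a'-b'=a-b$. We
have $n\,a'b'\leq\sum_{i<n}a_{i}b_{i}=a-a_{n}\leq 1$, so $a'b'=0$. Let
$e=\inf(1-a')^{n}$. Since multiplication by a coin preserves this
infimum, we get $(1-a')e=e$, then $e^{2}=e$, and also $b'e=b'$. Thus $e$
is sharp, and
$$e(a-b)=-b'\leq 0,\qquad(1-e)(a-b)=a'\geq 0.$$
Apply this with $b=j2^{-k}$ for $0<j<2^{k}$, and let $(e_{i})$ be the
partition generated by the resulting sharp coins. Each $e_{i}a$ is then
comparable with each $j2^{-k}e_{i}$. Let $j_{i}$ be the largest $j<2^{k}$
with $j2^{-k}e_{i}\leq e_{i}a$. Then
$0\leq a-\sum j_{i}2^{-k}e_{i}\leq 2^{-k}$, which proves the density.

\medskip
We summarize the last four Sections:

\begin{thm}\label{structure}
A theory $F$ with a fair coin is isomorphic, as a monoidal functor, to
$X\mapsto L(\Omega,G(X))$. The sharp distributions on $X$ correspond to
the elements of $L(\Omega,X)$.
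\end{thm}
{\bf Proof.} We claim that for each $p\in F(X)$ there is a unique
$\kappa_{p}\in L(\Omega,GX)$ such that, for all Borel sets $U$,
\begin{equation}\label{kappa}
p(U)=(\omega\mapsto\kappa_{p}(\omega)(U))\quad\mbox{in }L^{\infty}(\Omega).
\end{equation}
Uniqueness holds because the Borel sets are generated by a countable
algebra. Let first $X=2^{\N}$. By (K) and Proposition \ref{simplex},
distributions correspond bijectively to finitely additive functions of
total 1 from the clopen sets to $L^{\infty}(\Omega)_{+}$. There are only
countably many clopen sets, and a real valued finitely additive
probability on them extends uniquely to a Borel measure. So, choosing
representatives and discarding a null set, we get a bijection
$p\mapsto\kappa_{p}$ for which (\ref{kappa}) holds on clopen sets. By
Proposition \ref{sigma} and the monotone class theorem, (\ref{kappa})
holds for all Borel sets.

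For general $X$, choose $j:X\to 2^{\N}$ with a retraction $r$. Then
$G(r)\circ\kappa_{j_{*}p}$ satisfies (\ref{kappa}). By uniqueness,
$p\mapsto\kappa_{p}$ is natural. It is bijective for $2^{\N}$, hence for
its retracts. It preserves $\otimes$, as one sees on rectangles. The last
assertion holds because the sharp elements of $GX$ are the Dirac
measures.

\begin{corol}\label{two}
A theory with exactly two sharp coins is isomorphic either to
$X\mapsto X$ or to $X\mapsto G(X)$.
\end{corol}
{\bf Proof.} If $e(p)=1$ for some $p$, there is a fair coin, and we may
take $\Omega$ to be a point. Otherwise, $e(p)=0$ for all $p$. By
Proposition \ref{dichotomy}, the map $x\mapsto\delta_{x}$ is then
surjective for finite $X$. It is injective, since $0\neq 1$. By (K) it is
bijective for $2^{\N}$, and hence for all $X$.

\medskip
\noindent{\bf Remark.} No monad has been used since Proposition
\ref{stage}. The morphisms from a fixed object into the Borel objects of
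one of the Markov categories of \cite{Rischel} also form a theory, so
Theorem \ref{structure} describes all of them.

\section{Comparison with the Giry monad}\label{comparison}
We return to a commutative affine monad $T$ on a category $\E$ with a
Borel structure $J$. We call $T$ {\em sober} if every sharp coin
$A\to TJ2$ factors uniquely through $\eta:J2\to TJ2$. This holds whenever
$\E$ is the category of deterministic maps in a representable Markov
category, cf.\ \cite{FGPR}. A coin $c:1\to TJ2$ is {\em proper} if, for
every $t:A\to TJ2$, each of the equations $c\wedge t=0$ and
$\neg c\wedge t=0$ implies $t=0$. This expresses that both outcomes of
$c$ are possible.

\begin{thm}\label{rigidity}
Let $T$ be commutative, affine and sober, with Kolmogorov extension.
Assume one of the following:

1) there is a proper coin;

2) $J2$ has exactly two global elements, and some distribution
$1\to TJX$ is not a Dirac distribution.

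\noindent Then there is a natural isomorphism
$$\theta_{X}:J(GX)\to T(JX),$$
compatible with $\eta$, $\mu$ and $\otimes$. In particular,
$T(J2)\cong J[0,1]$.
\end{thm}
{\bf Proof.} We first find a fair coin $h$ in the theory of global
distributions. In case 2), Corollary \ref{two} provides one. In case 1),
let $c$ be proper and put $e=e(c)$. Then $\neg e\wedge c\wedge\neg c=0$:
this is clear in the factor where $e=1$, and in the other factor $c$ is
sharp. So $e=1$, and Proposition \ref{dichotomy} applies.

Put $\Lambda=h^{\N}$. With $s$ as in (\ref{random}), define
$$\theta_{X}(m)=(Js)_{*}(\delta_{m}\otimes\Lambda).$$
Fix $A\in\E$, and identify $F_{A}$ with $L(\Omega,G(-))$ by Theorem
\ref{structure}. Composition with $\eta$ produces sharp distributions, so
it is a natural map $\E(A,JY)\to L(\Omega,Y)$. Both functors of $Y$
preserve countable products, and the map is bijective for $Y=2$, since
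$T$ is sober. So it is bijective for $2^{\N}$, and hence for all $Y$.

Thus both $\E(A,JGX)$ and $\E(A,TJX)$ are identified with
$L(\Omega,GX)$, and $\Lambda$ is identified with the constant $\lambda$.
By (\ref{random}), composition with $\theta_{X}$ is the identity map of
$L(\Omega,GX)$. Since $A$ was arbitrary, $\theta$ is invertible, natural,
and compatible with $\eta$ and $\otimes$.

Finally, $\mu\circ T(\theta_{X})$ is the linear extension of
$\theta_{X}$, which is $P\mapsto(Js)_{*}(P\otimes\Lambda)$. The
multiplication of $G$ is $P\mapsto s_{*}(P\otimes\lambda)$. Since
$\theta$ is natural and monoidal, and takes $\lambda$ to $\Lambda$, we
conclude that
$\mu\circ T(\theta_{X})\circ\theta_{GX}=\theta_{X}\circ J(\mu)$.

\medskip
Case 2) applies to monads on measurable spaces and on quasi-Borel spaces.
The Theorem does not determine $T$ on objects outside the image of $J$,
such as function spaces. It does show that the joint law of countably
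many real functions on any object is an ordinary probability measure.

\section{All the monads on Borel spaces}\label{list}
Now let $T$ be a commutative affine monad on $\Bor$ itself, with
Kolmogorov extension. We do not assume that it is sober. The underlying
sets of the spaces $TX$ form a theory $F$. Its algebra $B$ of sharp coins
is a Borel subset of $T2$, being an equalizer. The countable Boolean
operations on $B$ are Borel maps, since Kolmogorov extension provides
$\bigotimes:(T2)^{\N}\to T(2^{\N})$ as a map in $\Bor$.

We shall use Baire category in countable powers of {\em discrete} sets, a
method which goes back to Friedman's work on Borel diagonalization
\cite{Friedman}. For $\emptyset\neq D\subseteq B$, give $D^{\N}$ the
product of the discrete topologies. It is completely metrizable. This
topology refines the one induced by any Polish topology on $B$. So sets
defined by means of Borel maps on $B^{\N}$ are Borel in $D^{\N}$, and
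have the Baire property.

\begin{prop}\label{atoms}
The algebra $B$ has countably many atoms, and their join is $1$.
\end{prop}
{\bf Proof.} We first show that a non-empty set $D$ of pairwise disjoint
non-zero elements is countable. The map $\bigvee:D^{\N}\to B$ is
invariant under finite permutations of coordinates, and these act
topologically transitively. So the inverse image of each Borel set is
meagre or comeagre, cf.\ \cite{Kechris} 8.46. Countably many Borel sets
separate the points of $B$, so the map has a constant value $d$ on a
comeagre set. Each $t\in D$ occurs in an open dense set of sequences,
whence $t\leq d$. But $d$ is the join of a single sequence from $D$, and
so this sequence exhausts $D$.

It remains to show that there is an atom below any $b\neq 0$. Suppose
that there is none. For $x\in B^{\N}$ and $z\in 2^{\N}$, put
$$a(x,z)=b\wedge\bigwedge_{z_{n}=1}x_{n}\wedge\bigwedge_{z_{n}=0}\neg x_{n}
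=b\wedge\xi(\{z\}),\qquad\mbox{where }\xi=\bigotimes x_{n}.$$
Fix $x$. The linear extension of $a(x,-):2^{\N}\to T2$ takes $\xi$ to
$b\wedge(\xi\otimes\xi)(\mbox{diagonal})$. This is $b$, since $\xi$ is
sharp. The linear extension of a constant map is constant, since $T$ is
affine. Hence $a(x,z)\neq 0$ for some $z$. The $a(x,z)$ are pairwise
disjoint, so this happens for only countably many $z$. By the
Lusin--Novikov Theorem, cf.\ \cite{Kechris} 18.10, one such $z$ can be
chosen as a Borel function of $x$. We obtain a Borel map
$a:B^{\N}\to B$ such that $0\neq a(x)\leq b$, and such that for each $n$,
$a(x)$ is below $x_{n}$ or below $\neg x_{n}$.

Let $Z$ be $B^{\N}$ with the product of the discrete topologies, and put
$Z_{t}=\{x\mid a(x)\leq t\}$ for $t\in B$. The set
$Z_{t}\cup Z_{\neg t}$ is comeagre, since it contains every sequence in
which $t$ occurs. We claim that for any non-empty open sets $V,V'$, there
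is a $t$ with $Z_{t}$ non-meagre in $V$ and $Z_{\neg t}$ non-meagre in
$V'$. Suppose not, and let $\mathcal U$ consist of those $t$ for which
$Z_{t}$ is comeagre in $V'$. This is a proper filter, it is closed under
countable meets, and it contains $b$. For any $t$, one of $Z_{t}$ and
$Z_{\neg t}$ is non-meagre in $V$, say $Z_{t}$. Then $Z_{\neg t}$ is
meagre in $V'$, so $t\in\mathcal U$. Thus $\mathcal U$ is an ultrafilter.
Take a maximal disjoint set of non-zero elements outside $\mathcal U$. It
is countable, so the complement $t_{0}$ of its join is in $\mathcal U$.
By maximality, so is every non-zero element below $t_{0}$. Hence $t_{0}$
is an atom below $b$, contrary to assumption. This proves the claim.

The Borel set $C=\{(x,x')\mid a(x)\wedge a(x')=0\}$ contains every
$Z_{t}\times Z_{\neg t}$. By the claim, it is non-meagre in every
non-empty open subset of $Z\times Z$, so it is comeagre. We finish by
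Mycielski's construction, cf.\ \cite{Kechris} 19.1. Let $O_{n}$ be a
decreasing sequence of dense open sets with intersection contained in
$C$. Choose, by induction on $n$, closed balls $K_{u}\subseteq Z$ of
positive radius at most $2^{-n}$, indexed by the binary words $u$ of
length $n$, which decrease as $u$ is extended, and which satisfy
$K_{u}\times K_{v}\subseteq O_{n}$ for $u\neq v$. Each $z\in 2^{\N}$ then
determines a point $x^{z}\in Z$, and the $a(x^{z})$ are uncountably many
pairwise disjoint non-zero elements. This contradicts the first part of
the proof.

\begin{thm}\label{classification}
The commutative affine monads on $\Bor$ with Kolmogorov extension are, up
to isomorphism of monoidal monads, exactly the product monads
$$H(X)=X^{I_{0}}\times G(X)^{I_{1}},$$
with $I_{0}$ and $I_{1}$ countable. The cardinalities of $I_{0}$ and
$I_{1}$ are determined by the monad.
\end{thm}
{\bf Proof.} The identity monad and $G$ have the stated properties, and
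these are stable under countable products. Conversely, let $T$ be given,
and let $b_{i}$ $(i\in I)$ be the atoms of $B$. We claim that
$F\to\prod_{i}F_{b_{i}}$ is bijective. For finite $I$, this follows from
Proposition \ref{split}. (If $I$ is empty, $T$ is the terminal monad, and
we are done.)

So let $I=\N$. Let $z$ have law $\bigotimes b_{i}$, and let
$\beta\in F(\Nb)$ be the law of the position of the first 1 in $z$, taken
to be $\infty$ if there is none. Then $\beta=\delta_{i}$ in $F_{b_{i}}$.
Hence a mixture $\beta[p_{i}]_{i}$ agrees with $p_{i}$ in $F_{b_{i}}$,
which proves surjectivity. Suppose that $p,q\in F(X)$ agree in every
$F_{b_{i}}$. For $n\leq\infty$, let $g_{n}$ be the map on $\Nb\times X$
which collapses all $(i,x)$ with $i\geq n$ to a point $*$. For finite
$n$, we have
$$g_{n*}(\beta\otimes p)=g_{n*}(\beta\otimes q).$$
Indeed, this holds in $F_{b_{i}}$ for $i<n$, and in the remaining factor,
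where $b_{0},\ldots,b_{n-1}$ are $0$, both sides are $\delta_{*}$. By
Proposition \ref{basic}, it holds for $n=\infty$ too. Project to $X$,
sending $*$ to some point $o$. Since $\beta(\N)=\bigvee b_{i}=1$, the
left side becomes $\beta(\N)[p,\delta_{o}]=p$, and the right side becomes
$q$. This proves the claim.

Each $F_{b_{i}}$ has exactly two sharp coins. So Corollary \ref{two}
divides $I$ canonically into two parts $I_{0}$ and $I_{1}$, and we get
natural monoidal bijections $\theta_{X}:HX\to TX$. We must show that they
are Borel maps and respect $\mu$. Let $\Lambda\in H(I\times 2^{\N})$ have
the components $(i,\zero)$ for $i\in I_{0}$, and
$\delta_{i}\otimes\lambda$ for $i\in I_{1}$. Define
$f:HX\times I\times 2^{\N}\to X$ by $f(y,i,u)=y_{i}$ for $i\in I_{0}$,
and $f(y,i,u)=s(y_{i},u)$ for $i\in I_{1}$. In the monad $H$ we have
$y=f_{*}(\delta_{y}\otimes\Lambda)$, and hence
$\mu(P)=f_{*}(P\otimes\Lambda)$. Therefore
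$$\theta_{X}(y)=f_{*}(\delta_{y}\otimes\theta(\Lambda)).$$
This is a Borel function of $y$, so $\theta_{X}$ is an isomorphism in
$\Bor$. Its linear extension is $Q\mapsto f_{*}(Q\otimes\theta(\Lambda))$,
and this takes $\theta_{HX}(P)$ to $\theta_{X}(\mu(P))$, as required.

\section{Borel maps from conditionals}\label{conditionals}
We now drop the assumption that a Borel structure is given. Let $\E$ be a
category with finite products. Suppose that it has an object $2$, with
two points which make $A\times 2$ the coproduct of two copies of $A$, for
every $A$, and that the power $2^{\N}$ exists. Let $T$ be a commutative
affine monad on $\E$. Kolmogorov extension, sobriety and proper coins
make sense in this setting, since they refer only to $2$ and its powers.
Mixtures $t[p,q]$ of generalized elements are defined by cases and linear
extension, and linear maps preserve them.

Following \cite{Fritz} Definition 11.5, we say that $T$ has {\em
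conditionals} if for every $k:A\to T(Y\times Z)$ there is an
$r:A\times Z\to TY$ such that the linear extension of
$z\mapsto r(a,z)\otimes\delta_{z}$ takes the $Z$-marginal of $k(a)$ to
$k(a)$.

We assume that idempotents split in $\E$. This is harmless: $T$ extends
to the idempotent completion, and all our hypotheses pass to it, since
each new object is a retract of an old one.

\begin{thm}\label{axioms}
Let $T$ be commutative, affine and sober, with Kolmogorov extension,
conditionals, and a proper coin. Then $\E$ has a Borel structure $J$ with
$J2=2$, and $JG\cong TJ$, compatibly with $\eta$, $\mu$ and $\otimes$.
\end{thm}
{\bf Proof.} The main point is to construct the countable disjunction
$2^{\N}\to 2$. Let $c$ be the proper coin. Given $u,v:A\to Z$, take a
conditional $r$ of $c[1\otimes\delta_{u},0\otimes\delta_{v}]$. With the
argument from $A$ suppressed, this means
$$c[1\otimes\delta_{u},0\otimes\delta_{v}]
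=c[r(u)\otimes\delta_{u},r(v)\otimes\delta_{v}].$$
For $g:Z\to T2$, apply the linear extensions of
$(i,z)\mapsto\delta_{i}\wedge g(z)$ and of
$(i,z)\mapsto\neg\delta_{i}\wedge g(z)$. We get
\begin{align}
c\wedge g(u)&=c[r(u)\wedge g(u),\;r(v)\wedge g(v)],\label{bayes1}\\
\neg c\wedge g(v)&=c[\neg r(u)\wedge g(u),\;\neg r(v)\wedge g(v)].
\label{bayes2}
\end{align}

First take $A=Z=2^{\N}$, with $u(x)=x$ and $v(x)=\zero$, and put
$\rho(x)=r(x,\zero)$. With $g=1$ and $x=\zero$, (\ref{bayes1}) gives
$\rho(\zero)=c$. With $g(z)=\neg\delta_{z_{n}}$, on the summand of $A$
where $x_{n}=1$, it gives $0=\neg c\wedge\rho(x)$. So $\rho=0$ on that
summand.

Next take $A=1$ and $Z=T2$, with $u=0$ and $v=c$, and call the
conditional $\pi:T2\to T2$. With $g$ the identity, (\ref{bayes1}) gives
$0=\neg c\wedge\pi(c)\wedge c$, so $\pi(c)=0$. Put $t=\pi(0)$. Then
(\ref{bayes1}) with $g=\neg\pi$, and (\ref{bayes2}) with $g=\pi$, read
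$$c\wedge\neg t=c[t\wedge\neg t,0],\qquad 0=c[\neg t\wedge t,0].$$
So $\pi(0)=1$. The map $\sigma=\pi\circ\rho:2^{\N}\to T2$ therefore
satisfies
\begin{equation}\label{or}
\sigma(\zero)=0,\qquad\sigma(x)=1\mbox{ on each summand }x_{n}=1.
\end{equation}

We show that $\sigma$ is sharp. The two maps $2^{\N}\to T(2\times 2^{\N})$
given by
$$\sigma(x)[1\otimes\delta_{x},0\otimes\delta_{\zero}]\quad\mbox{and}\quad
\sigma(x)[1\otimes\delta_{x},0\otimes\delta_{x}]$$
are equal. For, by Kolmogorov extension it suffices to compare their
images in $T(2\times 2^{n})$, and we may distinguish cases according to
$x_{0},\ldots,x_{n-1}$. If these are all 0, the two images are the same
expression; otherwise, $\sigma(x)=1$. Now apply the linear extension of
$(i,z)\mapsto\delta_{i}\otimes\sigma(z)$. The result is that
$(i,i\wedge j)\sim(i,j)$, for independent $i,j$ with law $\sigma(x)$. By
symmetry, $(i\wedge j,j)\sim(i,j)$ as well. Performing one substitution
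after the other, we get $(i\wedge j,i\wedge j)\sim(i,j)$. So
$\sigma\otimes\sigma$ is a direct image along the diagonal, and taking
marginals shows that it is $\Delta_{*}\sigma$.

Since $T$ is sober, $\sigma=\eta\circ\bigvee$ for a map
$\bigvee:2^{\N}\to 2$, which also satisfies (\ref{or}). Each $\E(A,2)$ is
a Boolean algebra, by truth tables. Distinguishing cases on $x_{n}$, and
on $b$, respectively, we get from (\ref{or}) that
$$x_{n}\leq\bigvee_{k}x_{k},\qquad
b\wedge\bigvee_{k}x_{k}=\bigvee_{k}(b\wedge x_{k}).$$
So $\E(A,2)$ is a Boolean $\sigma$-algebra, naturally in $A$.

For a Borel space $X$, let $\widehat{X}(A)$ be the set of
$\sigma$-homomorphisms from the algebra of Borel subsets of $X$ to
$\E(A,2)$. This defines a functor from $\Bor$ to presheaves on $\E$. For
countable $I$, the Borel sets of $2^{I}$ form the free Boolean
$\sigma$-algebra on $I$; this is a form of the Loomis--Sikorski Theorem,
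cf.\ \cite{Sikorski} \S 31. Hence $\widehat{2^{I}}$ is represented by the
object $2^{I}$ of $\E$. Every Borel space is a retract of $2^{\N}$, and
idempotents split, so every $\widehat{X}$ is represented by an object
$JX$. The functor $J$ preserves countable products of copies of $2^{\N}$,
hence of their retracts. So it is a Borel structure, and Theorem
\ref{rigidity} applies.

\medskip
A Markov category satisfying the axioms of \cite{FGP} is the Kleisli
category of a sober commutative affine monad with conditionals, on its
category of deterministic maps. Its Kolmogorov powers are powers in the
latter category, and they give Kolmogorov extension, cf.\ \cite{FR},
\cite{FGPR}. So the Theorem applies as soon as there is an object $2$ as
above, with a proper coin. By Theorem \ref{structure}, the morphisms from
any object $A$ to $JX$ then form the set $L(\Omega,GX)$, where $\Omega$
presents the algebra $\E(A,2)$. We make no assertion about models without
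a proper coin.

\section{Distributions of arbitrary total}\label{totals}
Kock's monads are in general not affine. He considers {\em additive}
ones, for which $T(\emptyset)=1$ and $T(X+Y)\cong TX\times TY$
canonically, cf.\ \cite{Kock} Section 14. The global scalars
$W=\E(1,T1)$ then form a commutative rig, which acts on distributions. A
global distribution on a finite sum of copies of $1$ is a tuple of
scalars. Direct images are formed by adding the entries, and $\otimes$ by
multiplying them. The {\em total} of a distribution is its direct image
in $T1$.

\begin{thm}\label{additive}
Let $\E$ have finite products and coproducts, and a Borel structure $J$
which preserves binary coproducts. Let $T$ be an additive commutative
monad with Kolmogorov extension. Suppose that $0\neq 1$ in $W$, and that
every non-zero element of $W$ is invertible. Then $W$ is the rig of
non-negative reals, and the global distributions on $JX$ are the finite
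Borel measures on $X$.
\end{thm}
{\bf Proof.} The global distributions of total 1 form a theory $F$, by
the proof of Proposition \ref{stage}. A sharp coin is a pair $(a,b)$ with
$a+b=1$ and $ab=0$, so there are exactly two. If $a+b=0$ in $W$, then
$(a,b,1)$ has total 1, and Proposition \ref{null}, 2) gives $a=b=0$. In
particular, $1+1$ is invertible, and there is a fair coin. Hence
$F\cong G$.

For $t\in[0,1]$, let $\phi(t)\in W$ be the weight which the coin of bias
$t$ gives to the outcome 1. By naturality, a probability vector $(t_{i})$
corresponds to the tuple $(\phi(t_{i}))$. So $\phi$ preserves $0$, $1$,
products, and those sums which are at most 1. It extends to a
homomorphism ${\mathbb R}_{\geq 0}\to W$, by
$\phi(t)=2^{n}\phi(2^{-n}t)$ for large $n$. In both rigs,
$$a\mapsto\Bigl(\frac{a}{1+a},\frac{1}{1+a}\Bigr)$$
is a bijection onto the set of coins other than $1$, and $\phi$ commutes
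with these bijections. So $\phi$ is an isomorphism.

A distribution with non-zero total is in a unique way a multiple of one
with total 1. If the total is 0, then all direct images in finite sets
vanish. So the distribution is 0, by Kolmogorov extension and the fact
that $X$ is a retract of $2^{\N}$.

\medskip
For an example, consider standard Borel spaces $X$ which are equipped
with an increasing exhausting sequence of Borel subsets $X_{n}$, and
Borel maps which take each $X_{n}$ into some $Y_{k}$. Let $JX$ have all
$X_{n}=X$. Let $TX$ be the union of the sets $(TX)_{n}$ of measures which
are concentrated on $X_{n}$ and have total at most $n$.

\section{On the hypotheses}\label{examples}
Without Kolmogorov extension, there are many other commutative affine
monads on $\Bor$. Examples are the non-empty finite subsets, and the
finite affine combinations with complex coefficients. Without
conditionals, Theorem \ref{axioms} fails. For, the monad of non-empty
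closed subsets, on profinite spaces, satisfies all its other hypotheses,
and it has just three global coins.

We finally show that commutativity is needed. The example is built from
double dualization.

\begin{prop}
There is a strong affine monad on $\Bor$ which has Kolmogorov extension
and is not commutative.
\end{prop}
{\bf Proof.} Let $TX$ consist of the pairs $(m,E)$, where $m\in GX$, and
where $E$ assigns a number in $[0,1]$ to each Borel function
$f:X\to[0,1]$, in such a way that $E$ fixes the constants, and
$$|E(f)-E(g)|\leq\|f-g\|_{L^{2}(m)}.$$
Let $f_{k}$ enumerate the step functions, with rational values in
$[0,1]$, over a countable algebra generating the Borel sets. They are
dense for every $m$. So recording $m$ and the numbers $E(f_{k})$
identifies $TX$ with a Borel subset of $GX\times[0,1]^{\N}$. The formula
$$E(f)=\inf_{k}\bigl(E(f_{k})+\|f-f_{k}\|_{L^{2}(m)}\bigr)$$
shows that $E(f)$ is jointly Borel in $(m,E)$ and in any Borel parameter
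on which $f$ depends. Let $\eta(x)$ consist of $\delta_{x}$ and
evaluation at $x$. Extend a map $x\mapsto(m_{x},E_{x})$ by
$$(m,E)\mapsto\Bigl(\int m_{x}\,dm(x),\;f\mapsto E(x\mapsto E_{x}(f))\Bigr).$$
The Lipschitz condition is preserved, and the monad laws are those of $G$
and of double dualization. The joint measurability just noted gives the
strength. Clearly $T1=1$. Kolmogorov extension holds because functions of
finitely many coordinates on $2^{\N}$ are dense in each $L^{2}(m)$.

Now let $m$ be the uniform measure on $2$, and let $E_{1}$ and $E_{2}$ be
the $L^{1}$ and $L^{2}$ norms. Both $(m,E_{1})$ and $(m,E_{2})$ are in
$T2$. Applied to the indicator of the diagonal of $2\times 2$, their two
iterates give $1/\sqrt{2}$ and $1/2$. So Fubini's Theorem fails for this
monad.

\begin{thebibliography}{99}
\bibitem{Chen} R.\ Chen, A universal characterization of standard Borel
spaces, J.\ Symbolic Logic 88 (2023), 510--539.

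\bibitem{CWW} K.\ Cho, B.\ Westerbaan and J.\ van de Wetering, Dichotomy
between deterministic and probabilistic models in countably additive
effectus theory, arXiv:2003.10245.

\bibitem{ES} M.\ Escard\'{o} and A.\ Simpson, A universal
characterization of the closed Euclidean interval, Proc.\ LICS 2001.

\bibitem{Friedman} H.\ Friedman, On the necessary use of abstract set
theory, Advances in Math.\ 41 (1981), 209--280.

\bibitem{Fritz} T.\ Fritz, A synthetic approach to Markov kernels,
conditional independence and theorems on sufficient statistics, Advances
in Math.\ 370 (2020), 107239.

\bibitem{FGP} T.\ Fritz, T.\ Gonda and P.\ Perrone, De Finetti's Theorem
in categorical probability, J.\ Stochastic Analysis 2 (2021);
arXiv:2105.02639.

\bibitem{FGPR} T.\ Fritz, T.\ Gonda, P.\ Perrone and E.F.\ Rischel,
Representable Markov categories and comparison of statistical experiments
in categorical probability, Theoret.\ Comput.\ Sci.\ 961 (2023), 113896.

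\bibitem{FR} T.\ Fritz and E.F.\ Rischel, Infinite products and zero-one
laws in categorical probability, Compositionality 2 (2020);
arXiv:1912.02769.

\bibitem{Giry} M.\ Giry, A categorical approach to probability theory,
Springer Lecture Notes in Math.\ 915 (1982), 68--85.

\bibitem{HKSY} C.\ Heunen, O.\ Kammar, S.\ Staton and H.\ Yang, A
convenient category for higher-order probability theory, Proc.\ LICS
2017.

\bibitem{Kallenberg} O.\ Kallenberg, Foundations of Modern Probability,
2nd ed., Springer 2002.

\bibitem{Kechris} A.S.\ Kechris, Classical Descriptive Set Theory,
Springer 1995.

\bibitem{MSMCC} A.\ Kock, Monads on symmetric monoidal closed categories,
Arch.\ Math.\ 21 (1970), 1--10.

\bibitem{Kock} A.\ Kock, Commutative monads as a theory of distributions,
Theory Appl.\ Categ.\ 26 (2012), 97--131. Section numbers refer to the
arXiv version of August 2011.

\bibitem{vN} J.\ von Neumann, Various techniques used in connection with
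random digits, Nat.\ Bur.\ Standards Appl.\ Math.\ Ser.\ 12 (1951),
36--38.

\bibitem{Rischel} E.F.\ Rischel, The universal property of
measure-theoretic probability, arXiv:2512.15485.

\bibitem{Sikorski} R.\ Sikorski, Boolean Algebras, 3rd ed., Springer
1969.

\bibitem{WWW} A.\ Westerbaan, B.\ Westerbaan and J.\ van de Wetering, A
characterisation of ordered abstract probabilities, Proc.\ LICS 2020;
arXiv:1912.10040.
\end{thebibliography}

\end{document}
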